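\documentclass[12pt,reqno]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dom}{dom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HM}{\mathcal{H}_M}
\newcommand{\Roe}{\mathbb{C}[M]^\Gamma}
\newcommand{\RoeS}{\mathbb{C}[M;L^2(S)]^\Gamma}
\newcommand{\Cmax}{C^*_{\max}(M)^\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

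\begin{document}
\pagestyle{plain}

\title{A Short Proof of the Lichnerowicz Vanishing Theorem for the Maximal Roe Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{46L80, 58B34, 53C20}

\begin{abstract}
We give a short proof of the theorem of Guo, Xie, and Yu that uniformly positive scalar curvature forces the higher index of the Dirac operator to be zero in the $K$-theory of the maximal equivariant Roe algebra. The proof uses neither estimates on Schwartz kernels nor unbounded operators on Hilbert modules. It rests on the fact that every character of the $*$-algebra of Paley--Wiener functions is a point evaluation. This makes the functional calculus of the Dirac operator automatically continuous in any representation of the algebraic Roe algebra. The argument applies to all complete spin manifolds, all proper actions, and all $C^*$-completions.
\end{abstract}

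\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Lichnerowicz \cite{Lichnerowicz} observed that positive scalar curvature makes the Dirac operator of a closed spin manifold invertible, so that its index is zero. Rosenberg \cite{Rosenberg} extended this to the \emph{higher index}, which lies in the $K$-theory of the $C^*$-algebra of the fundamental group, and Roe \cite{Roe} extended it to the coarse index on a complete manifold. The norm of the Roe algebra is an operator norm on square-integrable sections, so in Roe's setting a gap in the $L^2$-spectrum is all that is needed.

The \emph{maximal} Roe algebra of Gong, Wang, and Yu \cite{GWY} is obtained by completing the same algebra of operators with respect to all of its representations. Chang, Weinberger, and Yu \cite{CWY} used it to build an index theory for non-compact manifolds. Schick and Seyedhosseini \cite{SS} noticed that the vanishing theorem needed there requires a separate proof, since an operator that is positive on $L^2$ need not be positive in other representations. They avoided the problem by working with a smaller completion. For the relative index of a compact manifold with boundary, there are also approaches through Mishchenko bundles \cite{DG,Kubota}. The vanishing theorem for the maximal Roe algebra itself is due to Guo, Xie, and Yu:

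\begin{theorem}[{\cite[Theorem 1.1]{GXY}}]
\label{thm:main}
Suppose that a countable discrete group $\Gamma$ acts properly and isometrically on a Riemannian manifold $M^n$ of bounded Riemannian geometry, and that Assumption \ref{ass:condition} holds. Let $D$ be the Dirac operator of a $\Gamma$-equivariant spin structure on $M$. If the scalar curvature of $M$ is uniformly positive, then
$$\ind_{\max}(D)=0\in K_n(\Cmax).$$
\end{theorem}

The proof in \cite{GXY} regards $D$ as an unbounded operator on an auxiliary Hilbert module, the maximal uniform Roe algebra, and shows that this operator is regular and essentially self-adjoint. For this, the exponential decay of the resolvent kernel of $D$ is played off against an exponential bound for the maximal norm in terms of propagation. The later papers \cite{GHM,GXY2} also obtain their functional calculus from regular operators on Hilbert modules.

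The purpose of this paper is to prove Theorem \ref{thm:main} without any of this analysis. Let $\Roe$ be the equivariant Roe algebra before completion. Each $*$-homomorphism $\phi$ from $\Roe$ to a $C^*$-algebra $B$ determines an index $\ind_\phi(D)\in K_n(B)$, and the maximal higher index is the one given by the inclusion into $\Cmax$. We prove:

\begin{theorem}
\label{thm:general}
Let $M^n$ be a complete Riemannian manifold with a proper isometric action of a countable discrete group $\Gamma$ and a $\Gamma$-equivariant spin structure. If the scalar curvature of $M$ is uniformly positive, then
$$\ind_\phi(D)=0\in K_n(B)$$
for every $C^*$-algebra $B$ and every $*$-homomorphism $\phi\colon\Roe\to B$.
\end{theorem}

Thus bounded geometry and Assumption \ref{ass:condition} serve only to ensure that the maximal norm is finite.

The idea is as follows. Let $\cP$ be the algebra of Schwartz functions on $\R$ with compactly supported Fourier transform. The images in $B$ of the operators $f(D)$, $f\in\cP$, generate a commutative $C^*$-algebra. Because functions in $\cP$ can be divided by linear factors, each character of this algebra is evaluation at a real number $\lambda$. If the scalar curvature is at least $4\delta^2$, the Lichnerowicz formula writes $f(D)^*(D^2-\delta^2)f(D)$ as a finite sum of hermitian squares in $\Roe$. This forces $|\lambda|\geq\delta$, which is the required spectral gap.

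The ingredients have precedents. The use of $\cP$ together with finite propagation speed goes back to Cheeger, Gromov, and Taylor \cite{CGT} and, in index theory, to Roe \cite{Roe}. The division argument is the classical way of finding the characters of an algebra of holomorphic functions. Sums of squares are a familiar means of proving spectral gaps in maximal completions, notably in Ozawa's work on property (T) \cite{Ozawa}, and Lemma \ref{lem:squares} below adapts the positivity argument of \cite[\S4.2]{GXY}. Our contribution is the observation that the division argument can replace the regularity theorem of \cite[\S3]{GXY} and all the estimates leading to it.

The paper is organized as follows. Section \ref{sec:Roe} contains the definitions and, for completeness, a direct proof that the maximal norm is finite. In section \ref{sec:calculus} we obtain the functional calculus and the spectral gap. In section \ref{sec:proof} we recall the construction of the index and deduce both theorems. No result of \cite{GXY} is used.

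\section{Maximal equivariant Roe algebras}
\label{sec:Roe}

\subsection{Notation}

From now on, $M$ is a complete Riemannian manifold of dimension $n\geq1$, equipped with a proper isometric action of a countable discrete group $\Gamma$ and a $\Gamma$-equivariant spin structure. We denote by $S$ the spinor bundle, by $\nabla$ its connection, by $\kappa$ the scalar curvature, and by $d$ the Riemannian distance. Closed balls in $M$ are compact, by completeness.

\subsection{Geometric conditions}

Recall that $M$ has \emph{bounded Riemannian geometry} if its injectivity radius is positive and all covariant derivatives of its curvature tensor, including that of order zero, are bounded. Such a manifold is automatically complete. The hypothesis on the action in Theorem \ref{thm:main} is the following.

\begin{assumption}
\label{ass:condition}
There is a Borel set $N\subseteq M$ with $\Gamma N=M$ such that
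$$\Gamma_R\coloneqq\{g\in\Gamma\mid d(N,gN)\leq R\}$$
is finite for every $R\geq 0$.
\end{assumption}

In \cite[\S2.2]{GXY}, the set $N$ is also required to have a special form, called a basic domain. We will not need this. Both geometric conditions are used only in subsection \ref{subsec:estimating}.

\subsection{Operator algebras}

As in \cite{GXY}, we work with the Hilbert spaces $L^2(S)$ and
$$\HM\coloneqq L^2(S)\otimes l^2(\Gamma).$$
We regard elements of $\HM$ as sections over $M\times\Gamma$, on which $\Gamma$ acts by $(h\cdot u)(x,g)=h\,u(h^{-1}x,h^{-1}g)$. Bounded Borel functions on $M$ act on both spaces by multiplication.

\begin{definition}
Let $T$ be a bounded operator from either of these spaces to either of them.
\begin{itemize}
\item $T$ has \emph{propagation at most $R$} if $\alpha T\beta=0$ for all $\alpha,\beta\in C_c(M)$ with $d(\supp\alpha,\supp\beta)>R$;
\item $T$ is \emph{locally compact} if $\alpha T$ and $T\alpha$ are compact for all $\alpha\in C_c(M)$;
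\item $T$ is \emph{invariant} if it intertwines the actions of $\Gamma$.
\end{itemize}
The operators on $\HM$ that are invariant, locally compact, and of finite propagation form a $*$-algebra $\Roe$. Those on $L^2(S)$ form a $*$-algebra $\RoeS$.
\end{definition}

The propagation condition passes to bounded Borel functions $\alpha,\beta$ by taking strong limits. If $T$ has finite propagation, then for each $\alpha\in C_c(M)$ there is $\alpha'\in C_c(M)$ with $\alpha T=\alpha T\alpha'$. Hence such a $T$ is locally compact as soon as all the operators $T\alpha$ are compact. For the same reason, a product of finite propagation operators is locally compact if one of its factors is.

Since the action is proper, there is a smooth cut-off function $\rho\geq0$ on $M$ with $\sum_{g\in\Gamma}\rho(g^{-1}x)^2=1$ for all $x$. It defines an invariant isometry of propagation zero,
$$j\colon L^2(S)\to\HM,\qquad (js)(x,g)=\rho(g^{-1}x)s(x),$$
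and hence a $*$-homomorphism
$$\RoeS\to\Roe,\qquad T\mapsto T\oplus0\coloneqq jTj^*.$$

\begin{definition}
For $T\in\Roe$, let $\norm{T}_{\max}$ be the supremum of $\norm{\phi(T)}$ over all $*$-representations $\phi$ of $\Roe$ by bounded operators on Hilbert spaces. When this is finite for every $T$, the corresponding completion $\Cmax$ is called the \emph{maximal equivariant Roe algebra}.
\end{definition}

\subsection{Finiteness of the maximal norm}
\label{subsec:estimating}

The next proposition shows that the algebra in Theorem \ref{thm:main} exists. It plays no part in the vanishing argument. It was first proved in \cite[\S2.4]{GXY}; we give an equivariant form of the coloring argument of \cite[Lemma 3.4]{GWY}.

\begin{proposition}
\label{prop:finiteness}
If $M$ has bounded Riemannian geometry and Assumption \ref{ass:condition} holds, then $\norm{T}_{\max}<\infty$ for all $T\in\Roe$.
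\end{proposition}

\begin{proof}
Choose a maximal $1$-separated set $Z\subseteq M$ and a Borel partition $M=\bigsqcup_{z\in Z}M_z$ with $M_z$ contained in the unit ball about $z$. By bounded geometry, the volumes of balls of a given radius lie between two positive constants. Hence
$$\nu_r\coloneqq\sup_{x\in M}\#\{z\in Z\mid d(x,z)\leq r\}<\infty\qquad\text{for all }r.$$

Enumerate $\Gamma$, and for $x\in M$ let $\gamma(x)$ be the first element with $\gamma(x)x\in N$. The diagonal action on $M\times\Gamma$ is free, and each orbit contains exactly one point $(x,e)$. Therefore
$$\Omega\coloneqq\{(\gamma(x)x,\gamma(x))\mid x\in M\}\subseteq N\times\Gamma$$
is a Borel fundamental domain. The sets $g\big(\Omega\cap(M_z\times\Gamma)\big)$, for $g\in\Gamma$ and $z\in Z$, partition $M\times\Gamma$. Let $q_{g,z}$ be the corresponding projections on $\HM$. The projection $q_{g,z}$ is supported over $g(N\cap M_z)$. A given ball in $M$ meets this set for only finitely many pairs $(g,z)$, by Assumption \ref{ass:condition} and the finiteness of $\nu_r$.

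The invariant, locally compact operators that commute with every $q_{g,z}$ form a $C^*$-algebra $\mathcal{C}$. They have propagation at most $2$, so $\mathcal{C}\subseteq\Roe$. Thus every $*$-representation $\phi$ of $\Roe$ is contractive on $\mathcal{C}$.

Let $T\in\Roe$ have propagation at most $R$. Form a bipartite multigraph on two copies of $Z$, with an edge from $z$ in the first copy to $w$ in the second for each triple $(z,g,w)$ such that $q_{g,w}Tq_{e,z}\neq0$. Such a triple satisfies $g\in\Gamma_R$ and $d(z,gw)\leq R+2$. So every vertex has degree at most $m\coloneqq\nu_{R+2}\cdot\#\Gamma_R$. Color the edges greedily with $2m$ colors, so that edges with a common vertex have different colors, and put
$$T_i\coloneqq\sum_{(z,g,w)\text{ of color }i}\ \sum_{h\in\Gamma}q_{hg,w}Tq_{h,z}.$$
This block matrix has at most one non-zero block in each row and each column. Hence the sum converges strongly, $\norm{T_i}\leq\norm{T}$, and $T_i^*T_i$ is block diagonal. The operator $T_i$ is invariant and has propagation at most $R$. It is locally compact because, for $\alpha\in C_c(M)$, only finitely many blocks contribute to $T_i\alpha$. Thus $T_i\in\Roe$ and $T_i^*T_i\in\mathcal{C}$. Invariance of $T$ gives $T=\sum_iT_i$, so
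\[
\norm{\phi(T)}\leq\sum_{i=1}^{2m}\norm{\phi(T_i^*T_i)}^{1/2}\leq2m\norm{T}.\qedhere
\]
\end{proof}

\section{Functional calculus}
\label{sec:calculus}

We need four standard facts about the Dirac operator on $L^2(S)$. They hold on any complete spin manifold; see \cite[Chapter 10]{HR} for the first three and \cite{Lichnerowicz} for the last.
\begin{enumerate}[label=(D\arabic*)]
\item $D$ is essentially self-adjoint on $C_c^\infty(S)$. We also write $D$ for its closure.
\item If $f$ is a bounded continuous function on $\R$ whose distributional Fourier transform is supported in $[-R,R]$, then $f(D)$ has propagation at most $R$.
\item If $f\in C_0(\R)$, then $f(D)$ is locally compact.
\item $D^2=\nabla^*\nabla+\kappa/4$ on $C_c^\infty(S)$.
\end{enumerate}
Here and below, $f(D)$ always denotes the operator on $L^2(S)$ given by the spectral theorem. It is invariant because $D$ is.

Let $\cP$ be the space of Schwartz functions on $\R$ with compactly supported Fourier transform. It is a dense $*$-subalgebra of $C_0(\R)$. By (D2) and (D3), $f(D)\in\RoeS$ for all $f\in\cP$. The goal of this section is the following theorem.

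\begin{theorem}
\label{thm:calculus}
Let $\phi$ be a $*$-homomorphism from $\Roe$ to a $C^*$-algebra $B$. Then
$$\pi\colon\cP\to B,\qquad\pi(f)\coloneqq\phi(f(D)\oplus0),$$
extends to a $*$-homomorphism $C_0(\R)\to B$. If $\kappa\geq4\delta^2$ for some $\delta>0$, then
\begin{equation}
\label{eq:gap}
\norm{\pi(f)}\leq\sup_{|t|\geq\delta}|f(t)|\qquad\text{for all }f\in\cP.
\end{equation}
\end{theorem}

We will deduce it from two lemmas.

\subsection{Characters of the Paley--Wiener algebra}

By the Paley--Wiener theorem \cite[Theorem 19.3]{Rudin}, a Schwartz function belongs to $\cP$ if and only if it extends to an entire function of exponential type. Write $t$ for the coordinate function on $\R$. Then $t\cP\subseteq\cP$, and
\begin{equation}
\label{eq:division}
f\in\cP,\quad\lambda\in\R,\quad f(\lambda)=0\quad\implies\quad f\in(t-\lambda)\cP,
\end{equation}
because $f/(t-\lambda)$ is again Schwartz and entire of exponential type. No continuity is assumed in the next lemma.

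\begin{lemma}
\label{lem:characters}
Every non-zero $*$-homomorphism $\omega\colon\cP\to\C$ is evaluation at a point of $\R$.
\end{lemma}

\begin{proof}
Choose $u\in\cP$ with $\omega(u)=1$. Replacing $u$ by $|u|^2$, we may assume that $u$ is real-valued. Then $\lambda\coloneqq\omega(tu)$ is real, and $\omega((t-\lambda)u)=0$. Given $f\in\cP$, use \eqref{eq:division} to write $fu-f(\lambda)u=(t-\lambda)v$ with $v\in\cP$. Multiplying by $u$ and applying $\omega$ gives
\[
\omega(f)-f(\lambda)=\omega\big((t-\lambda)u\big)\,\omega(v)=0.\qedhere
\]
\end{proof}

\subsection{The Lichnerowicz formula as a sum of squares}

An inequality between operators on $L^2(S)$ need not survive the application of $\phi$, but an identity in $\Roe$ does. We therefore put (D4) in the following form.

\begin{lemma}
\label{lem:squares}
Suppose that $\kappa\geq4\delta^2$. Let $f\in\cP$, and put $k\coloneqq(t^2-\delta^2)|f|^2\in\cP$. Then there are $T_0,\dots,T_n\in\Roe$ such that
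\begin{equation}
\label{eq:squares}
k(D)\oplus0=\sum_{i=0}^nT_i^*T_i.
\end{equation}
\end{lemma}

\begin{proof}
Choose a Borel orthonormal frame $X_1,\dots,X_n$ of $TM$; it need not be continuous or invariant. Define $L_0,\dots,L_n\colon C_c^\infty(S)\to\HM$ by
$$L_0s\coloneqq j\big(\sqrt{\kappa/4-\delta^2}\;s\big),\qquad(L_is)(x,g)\coloneqq\rho(g^{-1}x)\,(\nabla_{g_*X_i}s)(x)\quad(i\geq1).$$
These maps intertwine the actions of $\Gamma$, since $\kappa$ is invariant and $h\cdot\nabla_Xs=\nabla_{h_*X}(h\cdot s)$. For each $g$, the fields $g_*X_i$ form an orthonormal frame, so $\sum_{i\geq1}\norm{L_is}^2=\norm{\nabla s}^2$. Thus (D4) gives
\begin{equation}
\label{eq:Lichnerowicz}
\sum_{i=0}^n\norm{L_is}^2=\norm{Ds}^2-\delta^2\norm{s}^2.
\end{equation}
By (D1), each $L_i$ extends to $\dom D$, continuously in the graph norm, and \eqref{eq:Lichnerowicz} holds there. Since $f$ and $tf$ are bounded, $f(D)$ is bounded from $L^2(S)$ to $\dom D$. Hence
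$$T_i\coloneqq L_if(D)j^*$$
is a bounded invariant operator on $\HM$. Taking $s=f(D)j^*u$ in \eqref{eq:Lichnerowicz}, for $u\in\HM$, shows that the two sides of \eqref{eq:squares} have the same quadratic form, so they are equal.

It remains to check that $T_i\in\Roe$. Let $f(D)$ have propagation at most $R$, and let $\alpha,\beta\in C_c(M)$ have supports at distance greater than $R$. Choose $\alpha'\in C_c^\infty(M)$ equal to $1$ near $\supp\alpha$, with support still at distance greater than $R$ from $\supp\beta$. The identity $\alpha L_i=\alpha L_i\alpha'$ holds on $C_c^\infty(S)$, and hence on $\dom D$ by continuity. Therefore
$$\alpha T_i\beta=\alpha L_i\big(\alpha'f(D)\beta\big)j^*=0,$$
and $T_i$ has propagation at most $R$. Finally, for any $\alpha\in C_c(M)$, equation \eqref{eq:squares} gives
$$0\leq(T_i\alpha)^*(T_i\alpha)\leq\overline{\alpha}\,(k(D)\oplus0)\,\alpha$$
as operators on $\HM$. The right-hand side is compact by (D3). So $T_i\alpha$ is compact, and $T_i$ is locally compact.
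\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calculus}]
The closure $C$ of $\pi(\cP)$ in $B$ is a commutative $C^*$-algebra, which we may assume is non-zero. If $\tau$ is a character of $C$, then $\tau\circ\pi\neq0$, so by Lemma \ref{lem:characters} it is evaluation at some $\lambda_\tau\in\R$. By the Gelfand--Naimark theorem,
\begin{equation}
\label{eq:Gelfand}
\norm{\pi(f)}=\sup_\tau|f(\lambda_\tau)|\qquad\text{for all }f\in\cP.
\end{equation}
Thus $\pi$ is contractive for the supremum norm, and extends to $C_0(\R)$.

Now suppose that $\kappa\geq4\delta^2$. Given $\tau$, choose $f\in\cP$ with $f(\lambda_\tau)\neq0$, and take $k$ and $T_i$ as in Lemma \ref{lem:squares}. Then $\pi(k)=\sum_i\phi(T_i)^*\phi(T_i)$ is positive in $B$, and hence in $C$. It follows that
$$(\lambda_\tau^2-\delta^2)\,|f(\lambda_\tau)|^2=\tau(\pi(k))\geq0.$$
So $|\lambda_\tau|\geq\delta$ for every $\tau$, and \eqref{eq:gap} follows from \eqref{eq:Gelfand}.
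\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We now recall the usual construction of the higher index and apply \eqref{eq:gap} to it. Fix a $*$-homomorphism $\phi$ from $\Roe$ to a $C^*$-algebra $B$. For $T\in\RoeS$, write $\psi(T)\coloneqq\phi(T\oplus0)$. Let $A\subseteq B$ be the closure of the image of $\psi$, and let $\cM$ be the multiplier algebra of $A$.

\subsection{The higher index}

Choose an even, real-valued $\eta\in\cP$ with $\int_0^\infty\eta^2=1$, and put
$$\chi(t)\coloneqq\int_0^t\eta(r)^2\,dr.$$
Then $\chi$ is a normalizing function, meaning that it is continuous, odd, and tends to $1$ at $+\infty$. It is strictly increasing, because the zeros of $\eta$ are isolated. Since $\chi'\in\cP$, the Fourier transform of $\chi$ has compact support, so $\chi(D)$ has finite propagation. The function $1-\chi^2$ is Schwartz and entire of exponential type, so it belongs to $\cP$.

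\begin{lemma}
\label{lem:multiplier}
Let $Y$ be a bounded, self-adjoint, invariant operator on $L^2(S)$ with finite propagation, such that $1-Y^2\in\RoeS$. Then $\psi(T)\mapsto\psi(YT)$ extends to a self-adjoint multiplier of $A$.
\end{lemma}

\begin{proof}
For $T\in\RoeS$ we have $YT\in\RoeS$ and
$$\psi(YT)^*\psi(YT)=\psi(T)^*\big(1-\psi(1-Y^2)\big)\psi(T).$$
So the map is well-defined and bounded, and extends to $A$. The identity $\psi(YT)^*\psi(T')=\psi(T)^*\psi(YT')$ shows that the extension is a self-adjoint multiplier.
\end{proof}

Let $F_D\in\cM$ be the multiplier given by $Y=\chi(D)$. It satisfies
\begin{equation}
\label{eq:F}
1-F_D^2=\pi(1-\chi^2)\in A.
\end{equation}
When $n$ is even, the lemma also applies to the grading operator of $S=S^+\oplus S^-$. This gives a self-adjoint unitary $\varepsilon\in\cM$ that anticommutes with $F_D$. Put $p_\pm\coloneqq(1\pm\varepsilon)/2$.

Call $F\in\cM$ a \emph{cycle} if $F=F^*$, $1-F^2\in A$, and, when $n$ is even, $\varepsilon F=-F\varepsilon$. A cycle has an index in $K_n(A)$, defined as follows.
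\begin{itemize}
\item If $n$ is odd, then $(1+F)/2$ defines a projection in $\cM/A$. The index is the image of its class under the boundary map $K_0(\cM/A)\to K_1(A)$.
\item If $n$ is even, put $U=p_-Fp_+$. Since $U^2=0$, the element
$$W=(1+U)(1-U^*)(1+U)$$
is invertible. Modulo $A$ we have $U^*U\equiv p_+$ and $UU^*\equiv p_-$, whence $W\equiv U-U^*$ and $Wp_+W^{-1}\equiv p_-$. The index is the difference class
$$[Wp_+W^{-1}]-[p_-]\in K_0(A).$$
\end{itemize}
We use two properties of this construction.
\begin{enumerate}[label=(\roman*)]
\item \emph{Cycles that agree modulo $A$ have the same index.} This is clear for odd $n$. For even $n$, the line segment between them consists of cycles, and gives a norm-continuous path of idempotents congruent to $p_-$.
\item \emph{A cycle with $F^2=1$ has index zero.} For odd $n$, the element $(1+F)/2$ is then a projection in $\cM$. For even $n$, the congruences above become equalities.
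\end{enumerate}

\begin{definition}
\label{def:index}
The class $\ind_\phi(D)\in K_n(B)$ is the image of the index of the cycle $F_D$ under the inclusion $A\subseteq B$. When $\phi$ is the inclusion of $\Roe$ into $\Cmax$, this class is the \emph{maximal higher index} $\ind_{\max}(D)$.
\end{definition}

\begin{remark}
By (D2) and (D3), replacing $\chi$ by any other normalizing function with compactly supported Fourier transform changes $\chi(D)$ by an element of $\RoeS$. By (i), the index is unaffected. Definition \ref{def:index} therefore agrees with the one in \cite[\S4.3]{GXY}. There $A$ is denoted by $C^*_{\max}(M;L^2(S))^\Gamma$, and $W$ is written as a product of three $2\times2$ matrices, with a fourth factor that interchanges the two summands.
\end{remark}

\subsection{Vanishing of the index}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $\delta>0$ with $\kappa\geq4\delta^2$. By \eqref{eq:F} and \eqref{eq:gap},
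$$\norm{1-F_D^2}\leq\sup_{|t|\geq\delta}\big(1-\chi(t)^2\big)=1-\chi(\delta)^2<1.$$
Hence $F_D^2$ is invertible in $\cM$. It is positive and congruent to $1$ modulo $A$, and it commutes with $\varepsilon$ when $n$ is even. Therefore
$$F\coloneqq F_D\,(F_D^2)^{-1/2}$$
is a cycle with $F-F_D\in A$ and $F^2=1$. By (i) and (ii), $\ind_\phi(D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The manifold $M$ is complete, and $\Cmax$ exists by Proposition \ref{prop:finiteness}. Apply Theorem \ref{thm:general} to the inclusion $\Roe\to\Cmax$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CWY}
S.~Chang, S.~Weinberger, and G.~Yu.
\newblock Positive scalar curvature and a new index theory for noncompact manifolds.
\newblock {\em J. Geom. Phys.}, 149, 2020. arXiv:1506.03859.

\bibitem{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor.
\newblock Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
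\newblock {\em J. Differential Geom.}, 17:15--53, 1982.

\bibitem{DG}
R.~J. Deeley and M.~Goffeng.
\newblock Relative geometric assembly and mapping cones, part I: the geometric model and applications.
\newblock {\em J. Topol.}, 11, 2018.

\bibitem{GWY}
G.~Gong, Q.~Wang, and G.~Yu.
\newblock Geometrization of the strong Novikov conjecture for residually finite groups.
\newblock {\em J. Reine Angew. Math.}, 621:159--189, 2008.

\bibitem{GHM}
H.~Guo, P.~Hochs, and V.~Mathai.
\newblock Coarse geometry and Callias quantisation.
\newblock {\em Trans. Amer. Math. Soc.}, 374, 2021. arXiv:1909.11815.

\bibitem{GXY}
H.~Guo, Z.~Xie, and G.~Yu.
\newblock A Lichnerowicz vanishing theorem for the maximal Roe algebra.
\newblock {\em Math. Ann.}, 385, 2023. arXiv:1905.12299.

\bibitem{GXY2}
H.~Guo, Z.~Xie, and G.~Yu.
\newblock Functoriality for higher rho invariants of elliptic operators.
\newblock {\em J. Funct. Anal.}, 280, 2021. arXiv:2005.01933.

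\bibitem{HR}
N.~Higson and J.~Roe.
\newblock {\em Analytic $K$-homology}.
\newblock Oxford University Press, 2000.

\bibitem{Kubota}
Y.~Kubota.
\newblock The relative Mishchenko--Fomenko higher index and almost flat bundles. I.
\newblock {\em J. Noncommut. Geom.}, 14, 2020.

\bibitem{Lichnerowicz}
A.~Lichnerowicz.
\newblock Spineurs harmoniques.
\newblock {\em C. R. Acad. Sci. Paris}, 257:7--9, 1963.

\bibitem{Ozawa}
N.~Ozawa.
\newblock Noncommutative real algebraic geometry of Kazhdan's property (T).
\newblock {\em J. Inst. Math. Jussieu}, 15:85--90, 2016. arXiv:1312.5431.

\bibitem{Roe}
J.~Roe.
\newblock {\em Index theory, coarse geometry, and topology of manifolds}.
\newblock CBMS Regional Conference Series in Mathematics 90. American Mathematical Society, 1996.

\bibitem{Rosenberg}
J.~Rosenberg.
\newblock $C^*$-algebras, positive scalar curvature, and the Novikov conjecture.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 58:197--212, 1983.

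\bibitem{Rudin}
W.~Rudin.
\newblock {\em Real and complex analysis}.
\newblock McGraw-Hill, third edition, 1987.

\bibitem{SS}
T.~Schick and M.~Seyedhosseini.
\newblock On an index theorem of Chang, Weinberger and Yu.
\newblock {\em M\"unster J. Math.}, 14, 2021. arXiv:1811.08142.

\end{thebibliography}
\end{document}
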